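\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor = blue, linkcolor = blue]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\Cst}{\CC^{*}}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\simto}{\overset{\sim}{\rightarrow}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\ps}{\par\smallskip}

\title[The affine space and its automorphism group]
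{A short proof that the affine space is determined by its automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short and elementary proof of the theorem of Kraft, Regeta and
van Santen that characterizes the complex affine space $\AA^n$ by the abstract group
$\Aut(\AA^n)$. We show that an irreducible quasi-projective variety $X$ with
$\Aut(X) \simeq \Aut(\AA^n)$, $n \geq 1$, is isomorphic to $\AA^n$ as soon as $X$ is
quasi-affine or $\Pic(X)$ is finite. The other hypotheses of their theorem are not needed.

The key step is to let the homotheties of $\AA^n$ act on the vector fields of $X$.
This produces a field automorphism of $\CC$, and after twisting by it the translations
of $\AA^n$ act algebraically on $X$.
\end{abstract}

\maketitle

\section{Introduction}

A space with many symmetries can often be recovered from the group they form. In
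algebraic geometry the basic test case is the affine space $\AA^n$. All varieties in
this note are complex, $\Aut(X)$ is the group of regular automorphisms of $X$, and
$n \geq 1$.

\begin{question*}
For which varieties $X$ does an isomorphism of abstract groups
$\Aut(X) \simeq \Aut(\AA^n)$ force $X \simeq \AA^n$?
\end{question*}

Some restriction is necessary, as the product of $\AA^n$ with a smooth projective curve
without nontrivial automorphisms shows. Kraft \cite{Kr17} treated connected affine $X$
under the stronger assumption that the isomorphism respects the ind-group structures.
For abstract isomorphisms, Kraft, Regeta and van Santen \cite[Main Theorem]{KRvS21}
obtained $X \simeq \AA^n$ for irreducible quasi-projective $X$ in two cases: when $X$ is
smooth of dimension $\leq n$ with nonzero Euler characteristic and finite Picard group,
and when $X$ is quasi-affine and toric of dimension $\geq n$. Their proof controls the
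image of a maximal torus by means of fixed points of $p$-groups, Hilbert schemes, toric
geometry and Ramanujam's theorem \cite{Ra64}.

Later, Cantat, Regeta and Xie \cite{CRX23} settled the case of connected affine
varieties, over any uncountable algebraically closed field. They rely on their theorem
that an irreducible family of commuting automorphisms containing the identity generates
an algebraic group. Cantat, Kraft, Regeta and van Santen \cite{CKRvS26} have extended
this algebraicity theorem to solvable groups and quasi-affine varieties, and have used
it to characterize $\AA^n$ among connected quasi-affine varieties by the derived length
of Borel subgroups.

We prove the theorem of \cite{KRvS21} without any of these tools, keeping only one
hypothesis in each of its two cases.

\begin{maintheorem*}
Suppose that the automorphism group of an irreducible quasi-projective variety $X$ is
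isomorphic to $\Aut(\AA^n)$ as an abstract group. Then each of the following conditions
implies $X \simeq \AA^n$.
\begin{enumerate}[label = $(\arabic*)$]
	\item $\Pic(X)$ is finite;
	\item $X$ is quasi-affine.
\end{enumerate}
\end{maintheorem*}

In view of \cite{CRX23, CKRvS26} this more general statement is to be expected; the
contribution of this note is the proof. Unlike the one in \cite{CRX23}, it uses
characteristic zero in an essential way.

Here is the plan. Condition (1) implies condition (2) by Lemma~\ref{lem:Pic}, so we may
assume that $X$ is quasi-affine. Let $\Tr \subseteq \Aut(\AA^n)$ be the group of
translations $\tau_v \colon x \mapsto x+v$, $v \in \CC^n$, and let $D$ be the group of
homotheties $\delta_\lambda \colon x \mapsto \lambda x$, $\lambda \in \Cst$. Both groups
are centralizers, and an abstract isomorphism preserves this property. The main step
uses it for $D$.

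\begin{theorem}
\label{thm:Algebraic}
Let $X$ be an irreducible quasi-affine variety, and let
$\theta \colon D \ltimes \Tr \to \Aut(X)$ be an injective homomorphism of abstract
groups. Assume that $\theta(D)$ is the centralizer of a subset of $\Aut(X)$. Then there
is a field automorphism $\sigma$ of $\CC$ such that
\[
	\GG_a^n \times X \to X \, , \quad (v, x) \mapsto \theta(\tau_{\sigma^{-1}(v)})(x)
\]
is a regular action, where $\sigma^{-1}$ is applied to each coordinate of $v$.
\end{theorem}

To prove it we take a single algebraic curve in $\theta(D)$. Differentiating along this
curve attaches a vector field on $X$ to each translation. The homotheties act on these
vector fields, and the action is additive as well as multiplicative in $\lambda$.
Since the space of vector fields has countable dimension, this yields a field
homomorphism $\sigma \colon \CC \to \CC$ which is a regular function on the curve. A field
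homomorphism is injective, so $\sigma$ identifies the curve with an open subset of
$\AA^1$, and the theorem follows.

The second step uses that $\Tr$ is its own centralizer.

\begin{theorem}
\label{thm:Transitive}
Let $\GG_a^n$ act regularly and faithfully on an irreducible quasi-affine variety $X$.
If its image in $\Aut(X)$ is self-centralizing, then $X \simeq \AA^n$.
\end{theorem}

Theorem~\ref{thm:Transitive} is not new. We include a full proof, which is a variant of
the argument in \cite[\S4.1]{KRvS21}; see also \cite[Proposition~10.5.1]{FK18}. The proof
of Theorem~\ref{thm:Algebraic} also borrows some ideas. Finding algebraic families inside
uncountable centralizers comes from \cite{KRvS21, CRX23}, and bounding a group by
regular characters from \cite[\S3]{KRvS21}. Passing from families to vector fields is
standard \cite{Ra64, FK18}. Attaching a commutative ring to an abstract homomorphism is
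familiar from the work of Borel and Tits \cite{BT73} and of Rapinchuk \cite{Rap11}, and
the argument with countable dimension is that of Amitsur \cite{Am56}.

\section{Preliminary results}

In what follows, ``countable'' includes ``finite'', and all vector spaces are over $\CC$.

\subsection{Quasi-affine varieties}
A variety is quasi-affine if it is isomorphic to a locally closed subvariety of an affine
space.

\begin{lemma}
\label{lem:Pic}
A quasi-projective variety $X$ with finite Picard group is quasi-affine.
\end{lemma}

\begin{proof}
Choose a locally closed embedding $X \subseteq \PP^N$. After composing with a Veronese
embedding we may assume that $\OO(-1)|_X$ is trivial. The complement of the zero section
in this line bundle is the preimage $\hat X$ of $X$ in $\AA^{N+1} \setminus \{0\}$.
Hence $\hat X \simeq X \times \Cst$. Thus $X$ is isomorphic to a closed subvariety of
$\hat X$, and $\hat X$ is locally closed in $\AA^{N+1}$.
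\end{proof}

For the rest of this section, $X \subseteq \AA^N$ is irreducible and locally closed, with
coordinate functions $x_1, \ldots, x_N \in \OO(X)$. The algebra $\OO(X)$ embeds into the
coordinate ring of any non-empty affine open subset, so it has countable dimension.

Let $\Der(X)$ be the space of $\CC$-linear derivations of $\OO(X)$. A derivation extends
to the field of fractions of $\OO(X)$, which is generated by the $x_i$. Therefore the
linear map
\begin{equation}
\label{eq:Der}
	\Der(X) \into \OO(X)^N \, , \quad \xi \mapsto (\xi x_1, \ldots, \xi x_N)
\end{equation}
is injective, and $\Der(X)$ has countable dimension too.

\subsection{Families of automorphisms}
A map $s \mapsto g_s$ from a variety $S$ to $\Aut(X)$ is called a \emph{family} if
$(s,x) \mapsto g_s(x)$ and $(s,x) \mapsto g_s^{-1}(x)$ are morphisms $S \times X \to X$.
Constant maps are families, and so are pointwise products and inverses of families.

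\begin{lemma}
\label{lem:Curve}
Let $H \subseteq \Aut(X)$ be the centralizer of a subset $\Gamma \subseteq \Aut(X)$. If
$H$ is uncountable, then there is an injective family $S \to \Aut(X)$ with image in $H$,
where $S$ is a smooth irreducible affine curve.
\end{lemma}

\begin{proof}
The space $\OO(X)^N$ of morphisms $X \to \AA^N$ is the union of an increasing sequence of
finite-dimensional subspaces. For one of them, say $W$, the set
\[
	H_W := \{ (g, g^{-1}) \mid g \in H \} \cap (W \times W)
\]
is uncountable. The evaluation map $W \times X \to \AA^N$ is a morphism. By Chevalley's
theorem $W' := \{ g \in W \mid g(X) \subseteq X \}$ is constructible, because its
complement is the projection to $W$ of $\{ (g,x) \mid g(x) \notin X \}$. Hence
$W' \times W'$ is a finite union of locally closed subvarieties of $W \times W$, and one
of these, say $B$, meets $H_W$ in an uncountable set. A pair $(g,h) \in B$ lies in $H_W$
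if and only if
\[
	g(h(x)) = x = h(g(x)) \quad \text{and} \quad g(\gamma(x)) = \gamma(g(x))
	\quad \text{for all } x \in X, \ \gamma \in \Gamma .
\]
These are closed conditions, since both evaluation maps $B \times X \to X$ are morphisms.
So $B \cap H_W$ is a variety of positive dimension. Take for $S$ a locally closed smooth
irreducible affine curve in it, with the family $(g,h) \mapsto g$.
\end{proof}

\subsection{Differentiating a family}
\label{sec:Diff}
We regard $g \in \Aut(X)$ as the linear operator $f \mapsto f \circ g^{-1}$ on $\OO(X)$;
this operator determines $g$. Let $S$ be an affine variety. Call a map $s \mapsto P_s$
from $S$ to the linear operators on $\OO(X)$ \emph{regular} if for each $f \in \OO(X)$
there are finitely many $a_i \in \OO(S)$ and $f_i \in \OO(X)$ with
\begin{equation}
\label{eq:Regular}
	P_s f = \sum_i a_i(s) f_i \quad \text{for all } s \in S .
\end{equation}
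Every family is regular, because $\OO(S \times X) = \OO(S) \otimes \OO(X)$, as one sees
from a finite affine open cover of $X$.

For a tangent vector $\partial \in T_{s_0} S$ define the operator $\partial P$ by
$(\partial P) f := \sum_i \partial(a_i) f_i$. Applying \eqref{eq:Regular} twice shows that
the pointwise product of regular maps $P$ and $Q$ is regular, and that
\begin{equation}
\label{eq:Leibniz}
	\partial(PQ) = (\partial P) \, Q_{s_0} + P_{s_0} \, (\partial Q) .
\end{equation}

\begin{lemma}
\label{lem:Diff}
Let $g \colon S \to \Aut(X)$ be a family, with $S$ affine.
\begin{enumerate}[label = $(\arabic*)$]
	\item If $g_{s_0} = \id$ and $\partial \in T_{s_0} S$, then $\partial g \in \Der(X)$.
	\item For every $\xi \in \Der(X)$ and every linear form $\ell$ on $\Der(X)$, the
	function $s \mapsto \ell(g_s \, \xi \, g_s^{-1})$ belongs to $\OO(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
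(1) Apply $\partial$ to the identity $g_s(ff') = (g_s f)(g_s f')$.

(2) Using \eqref{eq:Der}, extend $\ell$ to a linear form on $\OO(X)^N$. The map
$s \mapsto g_s \, \xi \, g_s^{-1}$ is a product of regular maps, hence regular. The claim
now follows from \eqref{eq:Regular} for $f = x_1, \ldots, x_N$.
\end{proof}

\subsection{Algebras of countable dimension}
The following form of the Nullstellensatz is classical, see \cite{Am56}.

\begin{lemma}
\label{lem:Amitsur}
Every nonzero commutative $\CC$-algebra $R$ of countable dimension admits a homomorphism
of $\CC$-algebras $R \to \CC$.
\end{lemma}

\begin{proof}
Let $K$ be the quotient of $R$ by a maximal ideal. An element $z \in K \setminus \CC$
would be transcendental over $\CC$, and the uncountably many elements $(z-a)^{-1}$,
$a \in \CC$, would be linearly independent. Hence $K = \CC$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Algebraic} and Theorem~\ref{thm:Transitive}}

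\subsection{Proof of Theorem~\ref{thm:Algebraic}}
Put $u(v) := \theta(\tau_v)$ and $d(\lambda) := \theta(\delta_\lambda)$. For
$v, w \in \CC^n$ and $\lambda \in \Cst$ we have
\begin{equation}
\label{eq:Group}
	u(v+w) = u(v) \, u(w) \, , \qquad d(\lambda) \, u(v) \, d(\lambda)^{-1} = u(\lambda v) .
\end{equation}
By Lemma~\ref{lem:Curve} there are a smooth irreducible affine curve $S$ and an injective
map of sets $c \colon S \to \Cst$ such that $s \mapsto d(c(s))$ is a family. (The map $c$
need not be a morphism.) By \eqref{eq:Group},
\begin{equation}
\label{eq:Family}
	s \mapsto u(c(s) v) \quad \text{is a family for every } v \in \CC^n .
\end{equation}

\ps
(a) \emph{From translations to vector fields.}
Fix a nonzero vector $e \in \CC^n$. The family $s \mapsto u(c(s)e)$ is injective, so for
some $f \in \OO(X)$ the map $s \mapsto u(c(s)e) f$ is a non-constant morphism from $S$ to
a finite-dimensional vector space. As the characteristic is zero, there are $s_0 \in S$
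and $\partial \in T_{s_0} S$ such that its derivative along $\partial$ is nonzero.

For $v \in \CC^n$ consider the family
\[
	g^v \colon s \mapsto u(c(s) v) \, u(c(s_0) v)^{-1} = u\bigl( (c(s) - c(s_0)) \, v \bigr) .
\]
It takes the value $\id$ at $s_0$, so $\xi(v) := \partial g^v$ lies in $\Der(X)$ by
Lemma~\ref{lem:Diff}(1). From \eqref{eq:Group} we get $g^{v+w} = g^v g^w$ and
$d(\lambda) \, g^v \, d(\lambda)^{-1} = g^{\lambda v}$. Hence \eqref{eq:Leibniz} and the
choice of $\partial$ give
\begin{equation}
\label{eq:Fields}
	\xi(v+w) = \xi(v) + \xi(w) \, , \qquad
	d(\lambda) \, \xi(v) \, d(\lambda)^{-1} = \xi(\lambda v) \, , \qquad
	\xi(e) \neq 0 .
\end{equation}

\ps
(b) \emph{From vector fields to a field homomorphism.}
Let $M \subseteq \Der(X)$ be the linear span of the $\xi(\mu e)$, $\mu \in \CC$. For each
$\lambda \in \CC$ there is a linear endomorphism $r_\lambda$ of $M$ with
\[
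	r_\lambda(\xi(\mu e)) = \xi(\lambda \mu e) \quad \text{for all } \mu \in \CC ,
\]
namely conjugation by $d(\lambda)$ if $\lambda \neq 0$, and the zero map if $\lambda = 0$.
Evaluating on the $\xi(\mu e)$ and using \eqref{eq:Fields}, we find
\[
	r_{\lambda + \lambda'} = r_\lambda + r_{\lambda'} \, , \qquad
	r_{\lambda \lambda'} = r_\lambda r_{\lambda'} \, , \qquad
	r_1 = \id_M \neq 0 .
\]
Thus the linear span $R \subseteq \End(M)$ of the $r_\lambda$ is a nonzero commutative
$\CC$-algebra. The linear map
\[
	j \colon R \to \Der(X) \, , \quad r \mapsto r(\xi(e))
\]
is injective, because $r(\xi(\mu e)) = r r_\mu(\xi(e)) = r_\mu(j(r))$ for all $\mu$. So
$R$ has countable dimension, and Lemma~\ref{lem:Amitsur} provides a homomorphism of
$\CC$-algebras $\pi \colon R \to \CC$. Then
\[
	\sigma \colon \CC \to \CC \, , \quad \lambda \mapsto \pi(r_\lambda)
\]
is a homomorphism of fields. In particular, it is injective.

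\ps
(c) \emph{The homomorphism $\sigma$ is a coordinate on the curve.}
Choose a linear form $\ell$ on $\Der(X)$ with $\ell \circ j = \pi$, and put
$h := \sigma \circ c$. Then
\[
	h(s) = \ell\bigl( d(c(s)) \, \xi(e) \, d(c(s))^{-1} \bigr) ,
\]
so $h \colon S \to \AA^1$ is a morphism by Lemma~\ref{lem:Diff}(2). It is injective,
because $\sigma$ and $c$ are, and hence it is birational. After shrinking $S$ we may
assume that $h$ is an isomorphism onto a dense open subset $\Omega \subseteq \AA^1$. The
image of $\sigma$ contains $\Omega + \Omega = \CC$. Thus $\sigma$ is an automorphism of
$\CC$, and $\sigma^{-1}(t) = c(h^{-1}(t))$ for all $t \in \Omega$.

For $v \in \CC^n$ consider the group homomorphism
\[
	\rho_v \colon \GG_a \to \Aut(X) \, , \quad t \mapsto u(\sigma^{-1}(t) \, v) .
\]
By \eqref{eq:Family} its restriction to $\Omega$ is a family. Since
$\rho_v(t) = \rho_v(a) \rho_v(t-a)$, the same holds on each translate $a + \Omega$. These
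open sets cover $\GG_a$, so $\rho_v$ is a family. If $e_1, \ldots, e_n$ is the standard
basis of $\CC^n$, it follows that the group homomorphism
\[
	(t_1, \ldots, t_n) \mapsto
	u\bigl(\sigma^{-1}(t_1), \ldots, \sigma^{-1}(t_n)\bigr)
	= \rho_{e_1}(t_1) \cdots \rho_{e_n}(t_n)
\]
is a family on $\GG_a^n$, as claimed.
\qed

\subsection{Proof of Theorem~\ref{thm:Transitive}}
Put $U := \GG_a^n$ and write the action as $(v,x) \mapsto v \cdot x$. Each stabilizer
$U_x$ is a Zariski closed subgroup of $\CC^n$, hence a linear subspace.

\ps
(a) \emph{The invariants are constant.}
Fix a nonzero $e \in U$. For $f \in \OO(X)^U$ the morphism
\[
	\varphi_f \colon X \to X \, , \quad x \mapsto (f(x) e) \cdot x
\]
commutes with $U$ and has inverse $\varphi_{-f}$. By assumption, $\varphi_f$ is therefore
the action of a unique vector $t(f) \in U$. In other words, $t(f)$ is the unique vector with
\[
	f(x) e - t(f) \in U_x \quad \text{for all } x \in X .
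\]
This description shows that $t \colon \OO(X)^U \to \CC^n$ is linear. If $t(f) = 0$, then
$f$ vanishes on the non-empty open set $\{ x \mid e \cdot x \neq x \}$, and so $f = 0$.
Thus $\OO(X)^U$ is an integral domain of finite dimension over $\CC$, that is,
$\OO(X)^U = \CC$.

\ps
(b) \emph{The action is simply transitive.}
Let $x \in X$, and let $I \subseteq \OO(X)$ be the ideal of functions vanishing on
$U \cdot x$. It is $U$-stable, so by \eqref{eq:Regular} it is a union of finite-dimensional
rational $U$-modules. A unipotent group fixes a nonzero vector in every nonzero such module
\cite[\S17.5]{Hu75}. But $I$ contains no nonzero constant, so (a) gives $I = 0$. Since $X$
is quasi-affine, this means that $U \cdot x$ is dense in $X$.

Orbits are smooth and open in their closures \cite[\S8.3]{Hu75}. Hence any two orbits meet,
and $X$ is a single orbit. As $U$ is commutative, all stabilizers coincide, and they are
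trivial because the action is faithful. The orbit map $\AA^n = U \to X$ is thus a bijective
morphism of smooth irreducible complex varieties, hence an isomorphism.
\qed

\section{Proof of the Main Theorem}

\subsection{Two centralizers}
The following well-known facts are all we need to know about $\Aut(\AA^n)$.

\begin{lemma}
\label{lem:Centralizers}
In $\Aut(\AA^n)$ we have $\Cent(\Tr) = \Tr$ and $\Cent(\GL_n) = D$.
\end{lemma}

\begin{proof}
If $g$ commutes with all translations, then $g(v) = g(0) + v$ for all $v$, so $g \in \Tr$.
If $g$ commutes with $\GL_n$, then $g(\lambda x) = \lambda g(x)$ for all $\lambda \in \Cst$.
So the polynomial map $g$ is linear, and it lies in the center $D$ of $\GL_n$. The reverse
inclusions are clear.
\end{proof}

\subsection{Proof of the Main Theorem}
By Lemma~\ref{lem:Pic}, the variety $X$ is quasi-affine in both cases. Let
$\theta \colon \Aut(\AA^n) \simto \Aut(X)$ be an isomorphism of groups. By
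Lemma~\ref{lem:Centralizers}, the group $\theta(D)$ is the centralizer of $\theta(\GL_n)$
in $\Aut(X)$, and $\theta(\Tr)$ is self-centralizing. Theorem~\ref{thm:Algebraic} gives a
regular action of $\GG_a^n$ on $X$, which is faithful and has image $\theta(\Tr)$. Now
Theorem~\ref{thm:Transitive} yields $X \simeq \AA^n$.
\qed

\end{document}
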